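\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumerate}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lt}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\algmain}{\textnormal{\textsf{TwoVarWordEq}}}

\title{Two-variable word equations in near-quadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a randomised algorithm that decides whether a word equation with two variables (each occurring any number of times) is solvable, and writes down a solution, in time $n^2\log^{\Oh(1)}n$. The best previous bound, obtained by D\k{a}browski and Plandowski in 2004, was $\Oh(n^5)$. Shortest solutions can have quadratic length, so for writing down a solution our bound is optimal up to logarithmic factors. The equation is reduced to a near-quadratic number of equations with one variable, none of which is written out. Each of them is solved by $\Oh(\log^2 n)$ comparisons of its sides, and the comparisons for all of them are made together, by multipoint evaluation of fingerprints. A deterministic version runs in near-cubic time.
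\end{abstract}

\maketitle

\section{Introduction}

\subsection{Word equations}
A word equation is a pair of words made of letters and variables. It is solvable when the variables can be replaced by words so that the two sides become equal. Makanin~\cite{makanin} showed that solvability is decidable and Plandowski~\cite{pspace} placed it in \textsf{PSPACE}. The problem is \textsf{NP}-hard, so fast algorithms are sought for restricted equations, above all for those with few variables.

\subsubsection{One variable}
This case is well understood. The $\Oh(n\log n)$ algorithm of Eyono Obono, Goralcik and Maksimenko~\cite{ogm} was refined by D\k{a}browski and Plandowski~\cite{dpone} and by Laine and Plandowski~\cite{lp}. Finally Je\.z~\cite{jez} reached linear time, using recompression. Later, Nowotka and Saarela~\cite{ns} proved that a finite solution set has at most three elements.

\subsubsection{Two variables}
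Here the known algorithms are much slower. The first polynomial one is due to Charatonik and Pacholski~\cite{cp}. Ilie and Plandowski~\cite{ip} analysed the solution sets, bounded the length of a shortest solution and derived an $\Oh(n^6)$ test. D\k{a}browski and Plandowski~\cite{dptwo} lowered this to $\Oh(n^5)$, which to our knowledge has remained the best bound. Je\.z~\cite{jez} asked whether recompression can speed up these algorithms.

\subsection{The result}
We write $\tO$ to hide factors polylogarithmic in the length $n$ of the equation. We show that a two-variable equation can be solved in time $\tO(n^2)$ with high probability, and in time $\tO(n^3)$ deterministically (Theorem~\ref{thm:main}). This gives the speed-up that Je\.z asked for, although by other means: recompression is present only behind the data structures that we cite.

The exponent $2$ cannot be lowered for an algorithm that prints its solution. Indeed, the equation
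\[
X\,\mathtt b\,Y=\mathtt a^k\,\mathtt b\,X^k
\]
has length $2k+4$ and is solved by $(\mathtt a^k,\mathtt a^{k^2})$. In any solution $(x,y)$ the first $\mathtt b$ comes after $k$ letters, so $|x|\ge k$ and $|y|=k+(k-1)|x|\ge k^2$.

Two limitations should be stated. We do not know whether the yes/no question alone can be answered in near-linear time. Also, we find one solution, whereas the algorithm of~\cite{dptwo} describes all of them.

\subsection{Outline of the algorithm}
There are three parts.
\begin{description}
\item[reduction] We list $\tO(n^2)$ ways of expressing both variables through a single new variable $Z$. After a normalisation, the longer variable $y$ is a prefix of a periodic word built from the shorter one $x$. If $y$ ends inside the $(i+1)$-st copy of $x$, leaving $d$ of its letters uncovered, then $id=\Oh(n^2)$, so there are only $\Oh(n^2\log n)$ pairs $(i,d)$. Usually such a pair determines the $d$ letters. The exception is an overlap of the form $pbq=qap$. For it, one formal comparison of the two sides determines the content of $p$ or of $q$, or shows that the overlap alone solves the equation.

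\item[search] The resulting one-variable equations are too many to be read, even at linear cost. However, the candidate solutions of such an equation form $\Oh(\log n)$ periodic series. Along a series, the lexicographic order of the two sides flips exactly at the solution, so binary search applies.

\item[testing] Once $|x|$ is fixed, the fingerprint of a side is linear in the fingerprints of $x$ and $y$, and the coefficients are polynomials in one quantity, which depends only on $|y|$. As $|x|$ takes $\Oh(n)$ values, all comparisons can be made by fast multipoint evaluation.
\end{description}

Several ingredients are borrowed. The length bound is that of~\cite{ip}, where equations of the form $pbq=qap$ are also the source of the Sturmian solutions. Periodic series of candidates are used in~\cite{ogm,dpone,lp}, and it is known that a series contains no solution, one solution or only solutions. Our addition is the monotonicity, which we prove with the factorisation used by Ko\'scielski and Pacholski~\cite{kp}. Finding overlaps by internal pattern matching follows~\cite{krrw}. The fingerprints are those of Karp and Rabin~\cite{kr}, and the fact that fixing the lengths turns a word equation into a linear equation over polynomials was exploited by Saarela~\cite{saarela}.

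\subsubsection*{A note on the computational model}
We use a RAM with words of $\Oh(\log n)$ bits and access to random bits. Letters are integers of size $n^{\Oh(1)}$.

\section{Preliminaries}

\subsection{Words and equations}
The alphabet $\Gamma$ is non-empty. We write $u\preceq w$ when $u$ is a prefix of $w$, and call two words \emph{comparable} when one is a prefix of the other. For a non-empty word $A$, the words $A^\omega=AA\cdots$ and ${}^\omega\!A=\cdots AA$ are infinite to the right and to the left. If $t\preceq At$ then $t\preceq A^kt$ for every $k$, hence $t\preceq A^\omega$. We use this and its mirror image freely, and often in the following form.

\begin{lemma}\label{lem:quotient}
Let $c\ne c'$ and let $ct$ and $c't$ be comparable. Then one of $c,c'$ is a proper prefix of the other, say $c'=cA$, and $t\preceq A^\omega$.
\end{lemma}

We call $A$ the \emph{quotient} of $c$ and $c'$. A non-empty word is \emph{primitive} if it is not a power of a shorter word. A primitive word $u$ occurs in $u^\omega$ only at multiples of $|u|$. Two commuting words are powers of a common word.

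An \emph{equation} is $\cA=\cB$ with $\cA,\cB\in(\Gamma\cup\{X,Y\})^*$. Its \emph{blocks} are the possibly empty words of letters that lie between consecutive variables or at the ends of the sides. A \emph{solution} is a pair $(x,y)\in\Gamma^*\times\Gamma^*$ of values for $X$ and $Y$ that makes the sides equal. Throughout, $n$ is the length of the input equation. Every equation derived from it will have $\Oh(n)$ occurrences of variables and blocks of length $\Oh(n)$.

\begin{theorem}[Ilie and Plandowski~\cite{ip}]\label{thm:ip}
There is a constant $\kappa$ such that every solvable two-variable equation of length $n$ has a solution in which one value has length at most $\kappa n$ and the other at most $\kappa n^2$.
\end{theorem}

Take $\kappa$ to be a positive integer and let $N=\kappa n$. A solution is \emph{bounded} if its shorter value has length at most $N$ and its longer value at most $N^2$.

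\subsection{Stored words}
Words are kept in the following structure. The deterministic version is due to Kempa and Kociumaka~\cite{kk}, see the account in~\cite{dk}. For randomised versions see~\cite{gkkls,ckw,dk}.

\begin{theorem}\label{thm:strings}
A collection of words can be maintained so that each of the following takes time polylogarithmic in their total length:
\begin{itemize}
\item adding a letter, a concatenation of two stored words, or a factor of a stored word (the arguments are kept);
\item finding the length of the longest common prefix, or suffix, of two stored words;
\item given stored $G,H$ with $|H|<2|G|$, finding the occurrences of $G$ in $H$, which form an arithmetic progression.
\end{itemize}
\end{theorem}

If this progression has at least three terms, its difference is the shortest period of $G$, by the theorem of Fine and Wilf. A prefix of $A^\omega$ or a suffix of ${}^\omega\!A$ can be stored by repeated doubling. The total length will be polynomial in $n$, so every operation costs $\tO(1)$. The blocks of our equations are stored.

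\subsection{Instances and trials}
When $\cA$ begins with $X$, we denote by $R$ its longest prefix without $Y$. An \emph{instance} is an equation together with a substitution $\sigma\colon\{X,Y\}\to(\Gamma\cup\{Z\})^*$ of one of three kinds.
\begin{enumerate}[({I}1)]
\item One variable is mapped to a stored word over $\Gamma$ of length at most $N$, the other to $Z$.
\item One variable is mapped to a stored word over $\Gamma$ of length more than $N$, the other to $Z$.
\item The side $\cA$ begins with $X$, and $\sigma(X)$ is a stored word with one or two occurrences of $Z$, at known positions. The word $\sigma(Y)$ is a prefix of $\sigma(R)^\omega$ no shorter than $\sigma(X)$, and it is given only by its length.
\end{enumerate}
The \emph{short variable} is the one mapped to a stored word in (I1), the one mapped to $Z$ in (I2), and $X$ in (I3).

Putting a word $z$ for $Z$ gives values to $X$ and $Y$. We call $z$ \emph{admissible} if the short variable gets length at most $N$ and the other at most $N^2$. The admissible words are those up to some length $L$, and instances without any are discarded. The instance \emph{covers} the solutions obtained from admissible words. To \emph{solve} it is to find such a solution or to report that there is none.

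A \emph{trial} is an instance with an admissible stored word $z$. We allow $z=Z$, regarded as a new letter. The \emph{outcome} of the trial consists of the lengths of the longest common prefix and suffix of the two resulting sides, and of their lexicographic order.

For each side, and for $R$, we precompute the numbers of $X$s, $Y$s and letters before each block. Then lengths are computed, and a position in a substituted side is traced to its block or variable, in time $\tO(1)$.

\section{Main algorithm}

\begin{algorithm}[H]
\caption{\algmain}
\begin{algorithmic}[1]
\State build the list of instances \Comment{Lemma~\ref{lem:reduction}}
\State start the search for each instance \Comment{Lemma~\ref{lem:search}}
\While{some search waits for the outcome of a trial}
\State evaluate all pending trials together \Comment{Lemma~\ref{lem:testing}}
\EndWhile
\If{some search found a solution}
\State translate it to the input equation, verify it and print it
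\Else
\State report that there is no solution
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
\algmain{} runs in time $\tO(n^2)$. Whatever it prints is a solution. For any constant $c$ fixed in advance, it prints a solution of a solvable equation with probability at least $1-n^{-c}$. The same task can be done deterministically in time $\tO(n^3)$.
\end{theorem}

The theorem follows from three lemmata, one for each of the next sections.

\begin{lemma}\label{lem:reduction}
In time $\tO(n^2)$ we can build $\tO(n^2)$ instances, over $\Oh(1)$ equations and with only $\Oh(n)$ of kind \textup{(I1)}, such that:
\begin{itemize}
\item a solution covered by an instance becomes a solution of the input equation after known words of length $\Oh(n)$ are attached to its values;
\item if the input equation is solvable, then some instance covers a solution.
\end{itemize}
\end{lemma}

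\begin{lemma}\label{lem:search}
An instance can be solved with $\Oh(\log^2 n)$ trials. The remaining work takes time $\tO(n)$ for kind \textup{(I1)} and $\tO(1)$ for the other kinds.
\end{lemma}

\begin{lemma}\label{lem:testing}
For polynomially bounded $M$ and any constant $c$, the outcomes of $M$ trials can be computed in time $\tO(n^2+M)$, with error probability at most $n^{-c}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The loop has $\Oh(\log^2n)$ iterations, each with $\tO(n^2)$ trials. By the three lemmata the time is $\tO(n^2)$. If all outcomes are correct, a solution is found whenever one exists. Its values have length $\Oh(n^2)$. To verify it, we build both sides as stored words, with $\Oh(n)$ concatenations, and compare them. If this check fails, nothing is printed. In the deterministic version every trial is evaluated in this way, in time $\tO(n)$.
\end{proof}

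\section{Reduction to one variable}\label{sec:reduction}

This section proves Lemma~\ref{lem:reduction}. We follow a bounded solution, which exists by Theorem~\ref{thm:ip}, through a case analysis. In each case we add instances that cover it or cover another solution. The instances added never depend on the solution.

\subsection{The ends of the equation}
We first add the two instances that map one variable to $\eps$ and the other to $Z$. From now on both values are non-empty.

To \emph{guess} a variable $T$ from a non-empty word $A$ means to add, for the current equation, all instances that map $T$ to a prefix of $A^\omega$ of length at most $N^2$ and the other variable to $Z$. There are $N+1$ of kind (I1) and fewer than $N^2$ of kind (I2). They cover every bounded solution in which the value of $T$ is a prefix of $A^\omega$.

Cancel the longest common prefix of the sides. If both become empty, every pair is a solution and we are done. If only one becomes empty, or they begin with different letters, there is no solution with non-empty values and we are done as well. If they begin with different variables, we leave them as they are.

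Otherwise one side begins with a variable $T$ and the other with a non-empty block $A$. Guess $T$ from $A$. This covers our solution if the value of $T$ is no longer than $A$, and also if $A$ is followed by $T$ or by nothing. In the remaining case $A$ is followed by the other variable, and the value of $T$ is $At$ with $t\ne\eps$. We replace $T$ by $AT$ everywhere and cancel the leading $A$. Now the sides begin with different variables.

We then treat the right end symmetrically, which does not change the first symbols. The equations involved have length $\Oh(n^2)$, so all this can be done explicitly. The values have only become shorter. It therefore remains to consider a bounded solution, with non-empty values, of an equation whose sides \emph{begin with different variables and end with different variables}.

We perform the rest of the construction for both namings of the variables. So assume that $|x|\le|y|$, that $\cA$ begins with $X$ and that $\cB$ begins with $Y$. Then $|x|\le N$, $|y|\le N^2$, and $x$ is both a prefix and a suffix of $y$.

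\subsection{Where the longer variable ends}
Write $R=Xa_1Xa_2\cdots Xa_m$. Extend the sequence of blocks by $a_{j+m}=a_j$ and let $R_i=Xa_1\cdots Xa_i$ for $i\ge1$. We write $R(x)$ and $R_i(x)$ for their values. The common value $w$ of the two sides begins with $y$. It also equals $R(x)$ or begins with $R(x)y$. In both cases $y\preceq R(x)^\omega$.

Suppose that $y$ is the value of a prefix of $R^\omega$. That prefix has at most $N^2$ symbols, as $x\ne\eps$. So we add the $N^2$ instances in which $\sigma(X)=Z$ and $\sigma(Y)$ is a non-empty prefix of $\sigma(R)^\omega$ of length at most $N^2$.

Otherwise $y$ ends strictly inside a copy of $x$:
\[
y=R_i(x)\,p,\qquad x=pv,\qquad p,v\ne\eps,\qquad i\ge1 .
\]
Let $d=|v|$ and $a=a_i$. Note that
\begin{equation}\label{eq:count}
|x|\le N\qquad\text{and}\qquad i\,|x|\le N^2 .
\end{equation}
The side $\cB$ is not just $Y$, as this would force $\cA=R$ and $y=R(x)$. So its first $Y$ is followed by a block $b$ and a variable, and $w$ begins with $R_i(x)\,pbx$.

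The word $w$ also begins with $R_i(x)\,x$. If $\cA=R$, this is because $y\preceq R(x)$ implies $i<m$. If not, $w$ begins with $R(x)y$, which is a prefix of $R(x)^\omega$ of length at least $|y|+|x|$. Hence $x\preceq pbx$. Moreover, $x$ is a suffix of $y$, which ends with $xap$.

Let $u$ be the prefix of $x$ of length $d$. The last two facts give $x=up$ and
\begin{equation}\label{eq:uv}
v\text{ is a prefix of }bu,\qquad u\text{ is a suffix of }va .
\end{equation}

\begin{lemma}\label{lem:tail}
If $|a|=|b|<d$, then $v=bq$ and $u=qa$ for some $q\neq\eps$. In all other cases $v$ is determined by $a,b,d$ and can be stored in time $\tO(1)$.
\end{lemma}

\begin{proof}
If $d\le|b|$, then $v$ is a prefix of $b$. If $d\le|a|$, then $u$ is a suffix of $a$, and $v$ is a prefix of $bu$. Otherwise \eqref{eq:uv} gives $v=bq$ and $u=q'a$, where $q$ is a prefix of $u$ and $q'$ is a suffix of $v$.
\begin{description}
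\item[$|a|<|b|$] Then $q'=eq$, where $e$ is the suffix of $b$ of length $|b|-|a|$. Both $q$ and $q'$ are prefixes of $u$, so $q\preceq eq$ and $q\preceq e^\omega$.
\item[$|a|>|b|$] Then $q=q'e$, where $e$ is the prefix of $a$ of length $|a|-|b|$. Both $q$ and $q'$ are suffixes of $v$, so $q'$ is a suffix of $q'e$. Thus $q'$, and with it $q$, is a suffix of ${}^\omega e$.
\item[$|a|=|b|$] Then $q$ and $q'$ are prefixes of $u$ of the same length, so they are equal.\qedhere
\end{description}
\end{proof}

For each pair $(i,d)$ with $d\le N$ and $id\le N^2$ for which the lemma determines $v$, we add the instance
\begin{equation}\label{eq:inst}
\sigma(X)=Zv,\qquad \sigma(Y)=\sigma(R_i)\,Z .
\end{equation}
There are $\Oh(N^2\log N)$ of them, and our solution is obtained for $z=p$.

\subsection{Skeletons}\label{sec:skeleton}
We are left with the case $|a|=|b|<d$, in which
\begin{equation}\label{eq:overlap}
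x=pbq=qap,\qquad y=R_i(x)\,p .
\end{equation}
Here $p$ and $q$ are non-empty prefixes of $x$. The equation $pbq=qap$ can have too many solutions to be listed, even within our length bounds, so we must consult the rest of $\cA=\cB$. The idea is to cut both sides after each copy of $x$ that we know of.

Introduce a formal letter $\lt c$ for each word $c$ that is a block, and two more letters $\alpha$ and $\beta$. Their \emph{values} are
\[
\lt c\mapsto cx,\qquad \alpha\mapsto ap,\qquad \beta\mapsto bq .
\]
Let $Y_i=\lt{a_1}\cdots\lt{a_{i-1}}\alpha$, so that $y$ is $x$ followed by the value of $Y_i$. A side has the form $T_0c_1T_1\cdots c_kT_k$, with variables $T_j$ and blocks $c_j$. Its \emph{skeleton} is obtained by replacing each $c_j$ by $\lt{c_j}$, each $Y$ by $Y_i$ and each $X$ by the empty word. The value of a side is $x$ followed by the value of its skeleton.

This holds for all $p,q$ with $pbq=qap$, empty or not, when $x$ and $y$ are defined by~\eqref{eq:overlap}. So such a pair gives a solution exactly when the two skeletons have the same value. Observe also that $\lt a$ has the same value as $\alpha\beta$, and $\lt b$ the same as $\beta\alpha$.

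In our solution all formal letters have non-empty values. Hence neither skeleton is a proper prefix of the other, and at the first difference between them the two letters have comparable values. This remains true after the rewritings below, which preserve values.

\subsubsection{Different blocks}
Let $a\ne b$. In both skeletons replace $\lt a$ by $\alpha\beta$ and $\lt b$ by $\beta\alpha$. The result depends only on $i$. Associate the block $c$ with $\lt c$, the block $a$ with $\alpha$ and the block $b$ with $\beta$. Different letters now have different blocks.

\emph{Suppose that the skeletons differ.} The first differing letters are not $\alpha$ and $\beta$, as $a$ and $b$ are different words of equal length. Let $c,c'$ be their blocks. Put $t=p$ if one of the letters is $\alpha$, and $t=q$ otherwise. Since $t\preceq x$, the values of the two letters begin with $ct$ and $c't$. By Lemma~\ref{lem:quotient}, $t\preceq A^\omega$ for the quotient $A$ of $c$ and $c'$.

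For each $t\preceq A^\omega$ with $|t|\le\min(N,N^2/i)$ we add the two instances
\[
\sigma(X)=tbZ,\quad\sigma(Y)=\sigma(R_i)\,t\qquad\text{and}\qquad
\sigma(X)=Zbt,\quad\sigma(Y)=\sigma(R_i)\,Z .
\]
By~\eqref{eq:count}, one of them covers our solution. If for some $i$ the first difference does not yield a quotient, this case cannot arise for that $i$ and nothing is added.

\emph{Suppose that the skeletons are equal.} Then every pair with $pbq=qap$ gives a solution. If $|p|\ge|q|+|a|$, then $p=qap'$ and $p'bq=qap'$. If $|q|\ge|p|+|b|$, then $q=pbq'$ and $pbq'=q'ap$. Each such step shortens the pair, as $|a|=|b|\ge1$. When none applies, either $p=qa'$ for a proper prefix $a'$ of $a$, or $q=pb'$ for a proper prefix $b'$ of $b$.

So for all such $a',b'$ of length at most $\min(N,N^2/i)$ we add the instances
\[
\sigma(X)=Za'bZ,\quad\sigma(Y)=\sigma(R_i)\,Za'\qquad\text{and}\qquad
\sigma(X)=ZbZb',\quad\sigma(Y)=\sigma(R_i)\,Z .
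\]
The restriction on lengths is harmless by~\eqref{eq:count}, because $|a|=|b|<|x|$ for the original $x$. One of these instances covers the shortened solution.

Summing over $i\le N^2$, this subsection adds $\Oh(N^2\log N)$ instances.

\subsubsection{Equal blocks}
Let $a=b$. Then $bp$ and $bq$ commute, so
\[
bp=g^k,\qquad v=bq=g^\ell,\qquad bx=g^h
\]
for a non-empty word $g$, integers $k,\ell\ge1$ and $h=k+\ell$. Introduce a letter $\gamma$ with value $g$. In both skeletons replace $\lt b$ by $\gamma^h$ and $\alpha$ by $\gamma^k$. The result depends on the unknown exponents, but this turns out to cost only a constant factor.

\begin{lemma}\label{lem:equal}
There is a set $\mathcal Q_i$ of at most seven non-empty words, depending only on the equation and $i$, with the following property. If there is a solution of the above form, then there is one with values no longer, with the same $i,k,\ell$, and with $g\preceq bA^\omega$ for some $A\in\mathcal Q_i$.
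\end{lemma}

\begin{proof}
Put into $\mathcal Q_i$ a fixed letter $o\in\Gamma$. As $g\preceq bx$, there is nothing to prove when $|g|\le|b|$. So let $g=bt$ with $\eps\neq t\preceq x$.

If the skeletons are equal, replace $g$ by $bo$ and define $p,q$ by $bp=g^k$ and $bq=g^\ell$. This gives a solution as required. If they differ, the first differing letters are $\lt c,\lt{c'}$ or $\lt c,\gamma$, where $c,c',b$ are different. By Lemma~\ref{lem:quotient}, $t\preceq A^\omega$ for the quotient $A$ of $c,c'$ or of $c,b$. It remains to find these blocks without knowing $h$ and $k$.

Encode a skeleton $\gamma^{e_0}\lt{c_1}\gamma^{e_1}\cdots\lt{c_s}\gamma^{e_s}$ by the sequence of \emph{tokens}
\[
(e_0,c_1),\ \ldots,\ (e_{s-1},c_s),\ (e_s,\dashv),
\]
where $\dashv$ is an end marker. Let $f\geq 1$ be the exponent of the last power of $\gamma$ in $Y_i$, and let $\mu$ be the number of indices $j<i$ with $a_j\ne b$. All other exponents in $Y_i$ are multiples of $h$. Hence every $e_j$ is a homogeneous linear form in $(h,f)$. The token sequences, written with these forms, depend only on $\mu$.

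First compare the two sequences formally. If they agree, the skeletons are equal for all $h,f$. Otherwise let $(e,c)$ and $(e',c')$ be the first differing tokens. If they still differ at the true point $(h,f)$, they are the true first difference. If not, the non-zero form $e-e'$ vanishes at $(h,f)$, which determines this point up to scaling.

So whenever $e-e'$ is non-zero and vanishes at a point with positive coordinates, we compare the sequences a second time, with all forms evaluated at the least such integer point. By homogeneity, the true first difference is found by one of the two comparisons. Differing tokens $(e,c),(e',c')$ lead to differing letters among $\gamma,\lt c,\lt{c'}$. For each comparison we put into $\mathcal Q_i$ those of the three quotients of $b,c,c'$ that exist.
\end{proof}

Now $v=g^\ell$ is determined by $A$, $|g|$ and $\ell$. We add the instance~\eqref{eq:inst} for every $i$ with $a_i=b$, every $A\in\mathcal Q_i$ and all $|g|,\ell\geq1$ with $|g|\ell\le N$ and $i|g|\ell\le N^2$. These are $\Oh(N^2\log^2N)$ instances.

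\subsection{Comparing the skeletons}
Each instance above is built in time $\tO(1)$ once the first differences are known. We cannot compare skeletons separately for all $N^2$ values of $i$, but the answers soon become periodic. By the \emph{first difference} of two words we mean the pair of letters at the first position where they differ, where one letter may be missing, or the information that the words are equal.

\begin{lemma}\label{lem:periodic}
Let $\cU,\cV$ be words over $\Delta\cup\{Y\}$ with $|\cU\cV|\le s$, and let $\rho\in\Delta^+$ with $|\rho|\le s$. Let $\cU_\pi,\cV_\pi$ be obtained by substituting for $Y$ the prefix of $\rho^\omega$ of length $\pi$. For $s=\Oh(n)$ and $\pi=n^{\Oh(1)}$, their first difference can be found in time $\tO(n)$. For $\pi\ge2s$ it is the same for $\pi$ and for $\pi+|\rho|$.
\end{lemma}

\begin{proof}
For the first claim, build both words as stored words.

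For the second, the $j$-th copies of $Y$ in the two words start at most $s$ positions apart. So they share a stretch of at least $\pi-s\ge|\rho|$ positions. We can lengthen both copies by one period by repeating the last $|\rho|$ positions of this stretch. This only repeats pairs of facing letters that have just been seen, so it does not change the first difference.

If one word has only $k$ copies and the other has more, the first has length at most $k\pi+s$. Thus the comparison never goes beyond the first $s+1$ letters of the $(k+1)$-st copy, and lengthening this copy or later ones has no effect.
\end{proof}

Number the blocks so that equal blocks get equal numbers. Then letters and tokens are integers of size $n^{\Oh(1)}$.

For $a\ne b$, the rewritten $Y_i$ has length at least $i$. It is a prefix of $\rho^\omega$, where $\rho$ is the rewritten $\lt{a_1}\cdots\lt{a_m}$. Replacing $i$ by $i+m$ keeps $a$ and adds one period. So Lemma~\ref{lem:periodic} applies with $s=\Oh(n)$, and only $\Oh(n)$ values of $i$ need a comparison of their own.

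For $a=b$, the value $\mu=0$ is handled directly. For $\mu\ge1$, a copy of $Y_i$ contains $\mu-1$ tokens that lie between its consecutive letters $\lt c$. They form a prefix of a periodic sequence, whose period $m'$ is the number of indices $j\le m$ with $a_j\ne b$. The other $\Oh(n)$ tokens do not depend on $\mu$, since the last power in $Y_i$ is always written as $\gamma^f$. So for $\mu$ beyond some $\Oh(n)$ threshold, the formal comparison has the same result for $\mu$ and $\mu+m'$. The second comparison is then made at the same point, and it has the same result too. Again $\Oh(n)$ comparisons suffice.

Altogether the comparisons take time $\tO(n^2)$. This completes the proof of Lemma~\ref{lem:reduction}.

\section{Solving an instance}

This section proves Lemma~\ref{lem:search}. Let $U=\sigma(\cA)$ and $V=\sigma(\cB)$, and let $L$ be the largest admissible length. We begin with the trial $z=\eps$. Assume that it fails and that $L\ge1$. In particular $U\ne V$.

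\subsection{Candidates}
The trial $z=Z$ gives the longest common prefix of $U$ and $V$. If there is a non-empty solution $z$, then after this prefix one side continues with $Z$. The other continues with a non-empty word $A\in\Gamma^*$, followed by $Z$ or by nothing. Hence $z\preceq A^\omega$. In the same way the longest common suffix gives a word $B$ such that $z$ is a suffix of ${}^\omega\!B$.

We store the prefix $G$ of $A^\omega$ and the suffix $H$ of ${}^\omega\!B$, both of length $L$. For $G$, collect pieces of the side from the mismatch on, until we meet $Z$, reach the end or have $L$ letters. Then extend periodically if needed. The word $H$ is symmetric. The number of pieces is as follows.
\begin{itemize}
\item For (I1) it is $\Oh(n)$.
\item For (I2) it is $\Oh(1)$, because $L\le N$ and the word substituted for the other variable is longer than $N$.
\item For (I3) it is $\Oh(1)$ as well. A factor without $Z$ contains no full copy of $\sigma(X)$, and every copy of $\sigma(Y)$ begins with one. So it consists of at most five factors of $\sigma(X)$ and of blocks.
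\end{itemize}

A \emph{series} is the set of admissible words $u^ju'$, $j\ge0$, for a primitive word $u$ and a proper prefix $u'$ of $u$.

\begin{lemma}\label{lem:overlaps}
In time $\tO(1)$ we can find $\Oh(\log n)$ single words and series that contain every non-empty prefix of $G$ which is a suffix of $H$.
\end{lemma}

\begin{proof}
For each power of two $\lambda\le L$, consider such words $z$ with $\lambda\le|z|<2\lambda$. Each begins with an occurrence of the length-$\lambda$ prefix of $G$ within the last $2\lambda-1$ letters of $H$, and is determined by that occurrence. One query lists these occurrences. If there are at most two, we have at most two single words.

Otherwise their difference $\delta<\lambda/2$ is the shortest period of that prefix, so the first $\delta$ letters of $G$ form a primitive word $u$. Let $\nu$ be the length of the longest prefix of $G$ with period $\delta$. The candidates with $|z|\le\nu$ are prefixes of $u^\omega$ with lengths congruent modulo $\delta$, so they lie in one series.

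If $|z|>\nu$, the longest prefix of $z$ with period $\delta$ has length exactly $\nu$. All the occurrences lie in one maximal factor of $H$ with period $\delta$, and $z$ must start $\nu$ letters before the end of this factor. This leaves one word. Both $\nu$ and the end of the factor are found by longest common prefix queries.
\end{proof}

\subsection{Binary search in a series}
Fix a series and let $z_j=u^ju'$. Let $\chi(j)\in\{-1,0,1\}$ be the result of the lexicographic comparison of $U$ and $V$ under $z_j$.

\begin{lemma}\label{lem:monotone}
Suppose that $\chi(j^*)=0$ for some $j^*\ge2$. Then there is $\eta\in\{-1,0,1\}$ such that $\chi(j)=\eta\cdot\operatorname{sign}(j-j^*)$ for all $j\ge2$.
\end{lemma}

\begin{proof}
Append to both sides a new letter, smaller than all others. This does not change $\chi$.

Call the midpoint of an occurrence of $uu$ a \emph{centre}. As $u$ is primitive, centres are at least $|u|$ apart. Cut a word $w$ at all its centres and group the inner pieces equal to $u$. This gives the \emph{presentation}
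\[
w=w_0\,u^{k_1}\,w_1\cdots u^{k_r}\,w_r,\qquad k_1,\dots,k_r\ge0,
\]
where $w_0$ and $w_r$ are the first and last piece, and $w_1,\dots,w_{r-1}$ are the inner pieces other than $u$.

Inserting $u$ at a centre turns $w'u\cdot uw''$ into $w'u\cdot u\cdot uw''$. By primitivity, no occurrence of $uu$ contains the middle $u$ strictly inside. So each occurrence lies in the prefix $w'uu$ or in the suffix $uuw''$, which are a prefix and a suffix of the old word. Hence the insertion increases one exponent of the presentation by one and changes nothing else.

The value of a side under $z_j$ arises from its value under $z_2$ by inserting $j-2$ copies of $u$ at a centre in each copy of $z_2$. Thus the words $w_l$ in its presentation do not depend on $j\ge2$, and the exponents are affine in $j$. For $j=j^*$ the two presentations coincide. So both sides have the same words $w_l$, and their $l$-th exponents differ by $\delta_l(j-j^*)$ for some constants $\delta_l$. If all $\delta_l$ vanish, take $\eta=0$. Otherwise let $l$ be the least index with $\delta_l\neq0$.

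Put $v=w_lu$ if $l<r$, and $v=w_r$ if $l=r$. The suffix of either side that starts at $w_l$ begins with $v$. The word $v$ is not a prefix of $u^\omega$. For $l=r$ this is due to the appended letter. For $l<r$, primitivity would make $w_l$ a power of $u$, whereas $w_l$ is non-empty, differs from $u$ and has no centre inside. Let $e$ be the first position at which $v$ differs from $u^\omega$.

For $j\ne j^*$, after a common prefix is cancelled, one side begins with $v$ and the other with $u^kv$ for some $k\ge1$. The latter agrees with $u^\omega$ up to and including position $e$. So the order is decided by the letters of $v$ and $u^\omega$ at position $e$, which do not depend on $j$. Which side is which depends only on the sign of $\delta_l(j-j^*)$.
\end{proof}

To search a series we try those of $z_0,z_1,z_2$ that are admissible. If none is a solution, we look by binary search for the least admissible $j>2$ with $\chi(j)\ne\chi(2)$, and try it. By Lemma~\ref{lem:monotone} this finds the solution if the series contains one. Each single word needs one trial. In total there are $\Oh(\log^2n)$ trials, which proves Lemma~\ref{lem:search}.

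\section{Testing}

This section proves Lemma~\ref{lem:testing}.

\subsection{Fingerprints}
Take a prime field of size $n^{\Theta(1)}$, with a sufficiently large exponent, and identify the letters with distinct elements of it. Choose a non-zero $\tau$ uniformly at random and put $\varphi(w)=\sum_jw[j]\tau^j$, with positions counted from $0$. Then
\[
\varphi(ww')=\varphi(w)+\tau^{|w|}\varphi(w').
\]
Two different words of the same length $\lambda$ have equal fingerprints for fewer than $\lambda$ values of $\tau$.

With each stored word we also keep a persistent balanced tree, with lengths and fingerprints in its nodes. Concatenation and extraction of factors still take time $\tO(1)$, and so does finding the fingerprint of a prefix. We draw $\tau$ once, at the start of the algorithm.

A \emph{query} specifies a trial, a side and a length, and asks for the fingerprint of the prefix of that length. Two queries give the fingerprint of any factor, and in particular any letter. So the outcome of a trial is found by binary search in $\Oh(\log n)$ rounds of $\Oh(1)$ queries.

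As long as no two different factors have been taken for equal, the run of the whole algorithm is independent of $\tau$. This error-free run makes polynomially many comparisons of words of polynomial length. A union bound over them gives the claimed error probability, for all batches at once. It remains to answer the queries of one round.

\subsection{Answering many queries}

\begin{lemma}\label{lem:batch}
Any $M$ queries can be answered in time $\tO(n^2+M)$.
\end{lemma}

\begin{proof}
Group the queries by the equation, the side, the short variable and the length of its value. There are $\Oh(n)$ groups. It suffices to answer a group of $M'$ queries in time $\tO(n+M')$. Say that the short variable is $X$. Within the group $|x|$ is fixed, whereas $x$, $y$ and $|y|$ vary.

View the side as a sequence of $\Oh(n)$ \emph{items}, which are blocks and variables, and build a balanced binary tree over it. Consider the segment of items under a node $\nu$. Suppose that an item is preceded within this segment by $j$ copies of $Y$ and by other items of total length $\lambda$. Then it contributes its own fingerprint times $\tau^\lambda s^j$, where $s=\tau^{|y|}$. The number $\lambda$ is the same throughout the group. Hence the value of the segment has fingerprint
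\begin{equation}\label{eq:poly}
F_\nu(s)+G_\nu(s)\,\varphi(x)+H_\nu(s)\,\varphi(y),
\end{equation}
where the three polynomials are common to the whole group. Their degrees are at most the number of $Y$s in the segment. All of them, for all nodes, are computed in time $\tO(n)$.

The value $x$ is a stored word, so the fingerprints of its prefixes are available. The same holds for $y$ in kinds (I1) and (I2). In kind (I3), a prefix of $y$ is a power of $R(x)$ followed by a prefix of $R(x)$. Now $R$ is a prefix of $\cA$ without $Y$. So a prefix of $R(x)$ splits into $\Oh(\log n)$ segments of the tree for $\cA$, whose polynomials are constant, and a prefix of a stored word. We build that tree as well, and handle the power by doubling. Thus in every kind the fingerprint of a prefix of $y$ costs $\tO(1)$.

The prefix asked for by a query splits into $\Oh(\log n)$ segments and a prefix of one item. For each node we collect the points $s$ of the queries that use it. A polynomial of degree $k$ can be evaluated at $k'$ points in time $\tO(k+k')$, see~\cite[Chapter~10]{gg}. Over all nodes the degrees sum to $\Oh(n\log n)$ and the numbers of points to $\Oh(M'\log n)$. So all the required values~\eqref{eq:poly} are found in time $\tO(n+M')$. Each answer is then assembled from its $\Oh(\log n)$ parts.
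\end{proof}

Applying Lemma~\ref{lem:batch} to each of the $\Oh(\log n)$ rounds proves Lemma~\ref{lem:testing}.

\subsection*{Open problems}
Can the solvability of two-variable equations be decided in near-linear time, with the solution returned in compressed form? Can the near-quadratic bound be reached deterministically, or together with a description of all solutions? For $k$ variables, is time $\tO(n^k)$ enough to find a solution, as it is for $k=1$ and $k=2$?

\end{document}
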